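\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\texttt{Step #1:}\ }
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Sharp Conditions for Existence, Uniqueness and Comparison\\ for BSDEs with L\'evy Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

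\begin{document}
\maketitle

\begin{abstract}
For every $p>1$ we prove existence and uniqueness of $L^p$-solutions to scalar backward SDEs with L\'evy jumps in an arbitrary filtration. The generator has general growth in $y$ and satisfies a one-sided Osgood condition with a random coefficient. In $(z,u)$ it is only uniformly continuous, subject to an order condition in $u$ which holds for all Lipschitz generators. In this class we characterize the generators for which the comparison theorem holds. The jump variable is measured in $L^2+L^p$ for $p<2$ and in $L^2\cap L^p$ for $p\ge2$, and we show that these norms are optimal. Uniform continuity cannot be dropped: the generator $\sin(z^2)$ admits two solutions. Under sublinear growth in $(z,u)$, existence, uniqueness and comparison extend to $p=1$.
\end{abstract}

{\noindent\textit{Keywords:} Backward stochastic differential equation; L\'evy process; comparison theorem; Osgood condition; uniformly continuous generator\\
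\textit{Mathematics Subject Classification:} 60H10}

\section{Introduction}

We consider scalar backward stochastic differential equations (BSDEs)
\begin{equation}\label{bsde0}
Y_t=\xi+\int_t^T f(s,Y_s,Z_s,U_s)ds-\int_t^T Z_sdW_s-\int_{]t,T]\times\R_0}U_s(x)\tilde N(ds,dx),
\end{equation}
driven by a Brownian motion $W$ and a compensated Poisson random measure $\tilde N$ with L\'evy measure $\nu$ on $\R_0=\R\setminus\{0\}$. Our aim is to determine which conditions on $f$ are really needed for unique solvability in $L^p$ and for the comparison theorem.

\medskip
By an example of Barles et al.\ \cite{BBP}, the inequalities $\xi\le\xi'$ and $f\le f'$ need not give $Y\le Y'$ when jumps are present. Royer \cite{Royer} and Kruse and Popier \cite{KP16} restored this implication by bounding the increments of $f$ in $u$ by a linear form with a kernel $\gamma\ge-1$. A condition without a kernel is
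\begin{equation}\label{gam0}
f(s,y,z,u)-f(s,y,z,u')\le\int_{\R_0}(u'-u)\,d\nu\qquad\text{for }u\le u'.
\end{equation}
Zhu \cite[Theorem 3.2]{Zhu} showed that \eqref{gam0} is necessary and sufficient if $\nu$ is finite and $f$ is Lipschitz and continuous in time. Geiss and Steinicke \cite{GS} proved sufficiency for every L\'evy measure, together with existence and uniqueness in $L^2$, for generators of linear growth with an Osgood-type monotonicity in $y$. Kremsner and Steinicke \cite{KS} extended this work to general growth in $y$ and to $L^p$. For $p<2$ there are also the results of Kruse and Popier \cite{KP17}, who measure $u$ in $L^1(\nu)+L^2(\nu)$, and of Yao \cite{Yao} for finite $\nu$.

In all these papers $f$ is Lipschitz in $u$. The same is true of Sow \cite{Sow}, who allows uniform continuity in $y$ and $z$. For Brownian BSDEs, uniform continuity in $z$ was treated by Jia \cite{Jia} and Fan \cite{Fan}, and random coefficients in the Osgood condition by Li et al.\ \cite{LXF}.

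\medskip
Our first main result, Theorem \ref{existence}, gives existence and uniqueness for all $p>1$. It contains the existence theorem of \cite{GS}, and its hypotheses are weaker than those of \cite{GS,KP17,KS} in the following respects.
\begin{itemize}
\item The generator is only uniformly continuous in $(z,u)$. The Lipschitz condition in $u$ is replaced by \eqref{gam0} \emph{up to an Osgood error}. This single condition covers both the Lipschitz generators and those satisfying \eqref{gam0}.
\item The variable $u$ is measured in $L^2(\nu)+L^p(\nu)$ for $p<2$ and in $L^2(\nu)\cap L^p(\nu)$ for $p\ge2$. These norms dominate those of \cite{KP17} for $p<2$ and of \cite{KS} for $p\ge 2$, so more generators are admitted.
\item The coefficient of the Osgood term is random, and no moment condition is put on the growth of $f$ in $y$.
\end{itemize}
Our second main result is that in this class the comparison theorem holds \emph{if and only if} \eqref{gam0} does (Theorems \ref{comparison} and \ref{converse}).

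One might hope that continuity and linear growth in $(z,u)$ would suffice, or that a larger norm for $u$ could be used. Theorem \ref{sharp} shows that both hopes are false. It also shows that the Osgood error and the bound on the random coefficient are needed. Finally, Theorem \ref{endpoint} treats $p=1$ under the sublinear growth condition of Briand et al.\ \cite{BDHPS}. The recent $L^1$-theory of Jiang et al.\ \cite{JLS} assumes a two-sided Osgood condition and a generator independent of $u$, and we need neither. We do not treat systems, as \cite{KP17,KS} do, nor coefficients with unbounded integrals in weighted spaces, as in \cite{EE}.

\medskip
The main tool is an estimate for the distance of the difference of two solutions from a small random interval which shrinks according to Bihari's equation. Distance functions were used for BSDEs with fixed convex sets by Buckdahn et al.\ \cite{BQR} and Zhu \cite{Zhu}. For the moving interval, the jump term in It\^o's formula splits exactly into a part which absorbs the modulus of continuity and a part which cancels the integral in \eqref{gam0}. Thus the approximation of $\nu$ by finite measures, used in \cite{GS,KS}, is not needed.

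\medskip
Section \ref{sec2} fixes the notation. Section \ref{sec3} states the theorems and derives the comparison result from the estimate just described. That estimate and an a priori bound are established in Section \ref{sec4}, and the remaining proofs follow in Section \ref{sec5}. The appendix lists the classical results we quote.

\section{Setting}\label{sec2}

Let $(\Omega,\cF_T,(\cF_t)_{t\in[0,T]},\PP)$ satisfy the usual conditions. Let $W$ be a $d$-dimensional Brownian motion, $d\ge0$, and $N$ a Poisson random measure on $[0,T]\times\R_0$ with intensity $ds\,\nu(dx)$, both with respect to $(\cF_t)$. Here $\nu$ is any L\'evy measure. The filtration may be larger than the one generated by $W$ and $N$. Unless stated otherwise, $p\in\,]1,\infty[$.

\medskip\noindent{\bf Notation}
\begin{itemize}
\item We put $q=p/(p-1)$, $r=\max(2,q)$ and $r'=\min(2,p)$, so that $1/r+1/r'=1$. The norm of $L^p=L^p(\PP)$ is $\|\cdot\|_p$, and $\lambda$ is Lebesgue measure. We use the convention $\sgn0=-1$ and write $x^{[n]}=(x\wedge n)\vee(-n)$. The constants $C$ may change from line to line.

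\item The jump variable lives in the separable Banach lattice $\LL_p$ with norm $\|\cdot\|$, where
\begin{align*}
\LL_p&=L^2(\nu)+L^p(\nu),&\|u\|&=\inf_{u=v+w}\big(\|v\|_{L^2(\nu)}+\|w\|_{L^p(\nu)}\big),&&1\le p<2,\\
\LL_p&=L^2(\nu)\cap L^p(\nu),&\|u\|&=\max\big(\|u\|_{L^2(\nu)},\|u\|_{L^p(\nu)}\big),&&p\ge2.
\end{align*}

\item $\cS^p$ is the space of adapted c\`adl\`ag processes $Y$ with $\sup_t|Y_t|\in L^p$. For $p\ge1$, $\cM^p$ is the space of c\`adl\`ag martingales $M$ with $M_0=0$ and $M_T\in L^p$.

\item The {\bf coefficients} $(Z,U)$ of $M\in\cM^1$ are defined as follows. The predictable process $Z$ satisfies $d\langle M^c,W\rangle=Z\,ds$. The field $U$ is the conditional expectation of $\Delta M$ given $\mathcal P\otimes\mathcal B(\R_0)$ under the measure $\PP(d\omega)N(\omega;ds,dx)$, where $\mathcal P$ is the predictable $\sigma$-algebra. Then $M=\int Z\,dW+\int U\,d\tilde N+M^\perp$ with an orthogonal local martingale $M^\perp$, which vanishes in the filtration generated by $W$ and $N$; see \cite[Section III.4]{JS}.

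The coefficients are linear in $M$ and commute with stochastic integration. For every predictable family of convex functions $B_s\ge0$ with $B_s(0)=0$,
\begin{equation}\label{jensen}
|Z_s|^2ds\le d[M]^c_s,\qquad
\E\int_0^T\!\!\int_{\R_0}B_s(U_s(x))\,\nu(dx)ds\le\E\sum_{s\le T}B_s(\Delta M_s).
\end{equation}
The second relation is the conditional Jensen inequality, since $N$ has at most one atom at each time.

\item Writing $dX=-g\,ds+dM$ includes that $g$ is progressively measurable and $\int_0^T|g_s|ds<\infty$ a.s.

\item An {\bf $L^p$-solution to the BSDE $(\xi,f)$} is a pair $(Y,M)\in\cS^p\times\cM^p$ with
\[
dY=-f(s,Y_s,Z_s,U_s)ds+dM,\qquad Y_T=\xi,
\]
where $(Z,U)$ are the coefficients of $M$. By Lemma \ref{mart}, $U_s\in\LL_p$ a.e. In the filtration generated by $W$ and $N$ this is \eqref{bsde0}. An $L^1$-solution is defined in the same way, with $Y$ of class (D) and $M\in\cM^1$.
\end{itemize}

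\section{Main Results}\label{sec3}

The assumptions involve the following objects.
\begin{itemize}
\item Nonnegative progressively measurable processes $\alpha,\beta_1,\beta_2$ such that, for a constant $K$,
\begin{equation}\label{K}
k:=1+\alpha+\beta_1^2+\beta_2^r\qquad\text{satisfies}\qquad\int_0^Tk(s)ds\le K\quad\text{a.s.}
\end{equation}
\item A continuous function $\rho:\,]0,\infty[\,\to\,]0,\infty[$ such that $\ell(x):=\rho(x)/x$ is nonincreasing and $\int_0^1dx/\rho(x)=\infty$. These properties persist for $\rho(x)+x$, so we always assume $\rho(x)\ge x$.
\item A continuous, concave, nondecreasing function $\varphi$ on $[0,\infty[$ with $\varphi(0)=0$. For every $\eps>0$ there is then a constant $L_\eps\ge1$ with
\begin{equation}\label{lin}
\varphi(x)\le\eps+L_\eps x,\qquad x\ge0.
\end{equation}
\end{itemize}
Conditions on $f$ are to hold outside a $\PP\otimes\lambda$-null set which does not depend on $(y,z,u)$.

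\begin{thm}\label{existence}
Let $p>1$ and $\xi\in L^p$, and let $f:\Omega\times[0,T]\times\R\times\R^d\times\LL_p\to\R$ have the following properties.
\begin{enumerate}[label={\rm(A\,\arabic*)}]
\item\label{A1} $f$ is progressively measurable in $(\omega,s)$ and continuous in $(y,z,u)$.
\item\label{A2} For each $y$, $\int_0^T|f(s,y,0,0)|ds<\infty$ a.s. There is a progressively measurable $F\ge0$ with $I_F:=\int_0^TF(s)ds\in L^p$ such that
\[
y\,f(s,y,0,0)\le F(s)|y|+\alpha(s)y^2 .
\]
\item\label{A3} We have
\begin{align*}
f(s,y,z,u)-f(s,y',z,u)&\le\alpha(s)\rho(y-y')\qquad\text{for }y>y',\\
|f(s,y,z,u)-f(s,y,z',u')|&\le\beta_1(s)\varphi(|z-z'|)+\beta_2(s)\varphi(\|u-u'\|).
\end{align*}
\item\label{A4} If $a>0$ and $0\le u'-u\le a$, then
\[
f(s,y,z,u)-f(s,y,z,u')\le\int_{\R_0}(u'-u)\,d\nu+\alpha(s)\rho(a).
\]
\end{enumerate}
Then $(\xi,f)$ has a unique $L^p$-solution. If \ref{A2} is omitted, there is at most one.
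\end{thm}

For example, let $m\ge0$ be progressively measurable with $\int_0^Tm(s)ds<\infty$ a.s. The theorem applies to
\[
f(s,y,z,u)=\alpha(s)\,y\log^+\tfrac1{|y|}-m(s)(e^y-1)+\beta_1(s)\sqrt{|z|}+\beta_2(s)\sqrt{\|u^+\|}.
\]

\begin{rem}\label{rem1}\
\begin{enumerate}
\item If $f$ is Lipschitz in $u$ with coefficient $\beta_2$, then \ref{A4} holds after enlarging $\alpha$. Indeed, the function $J$ of Lemma \ref{young} satisfies $J(x)\le2^px$ on $[0,1]$. For $0\le v\le a$, that lemma applied to $v/a$ and $2^p\beta_2$ gives $\beta_2\|v\|\le\int v\,d\nu+C(1+\beta_2^r)a$.

\item If $\rho$ is bounded near $0$, the inequality in \ref{A2} follows from \ref{A3} and $\int_0^T|f(s,0,0,0)|ds\in L^p$, after enlarging $\alpha$. In general, \ref{A1} and \ref{A2} give $|f(s,0,0,0)|\le F(s)$. Comparing $y$ with $\pm(j+2)$ in \ref{A3} shows that
\begin{equation}\label{psi}
\psi_j(s):=\sup_{|y|\le j+1}|f(s,y,0,0)|\qquad\text{satisfies}\qquad\int_0^T\psi_j(s)ds<\infty\quad\text{a.s.}
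\end{equation}

\item The monotonicity condition of \cite{GS} bounds $(y-y')(f(s,y,z,u)-f(s,y',z',u'))$ by
\[
\alpha(s)\rho_0(|y-y'|^2)+\beta(s)|y-y'|(|z-z'|+\|u-u'\|)
\]
with a concave Osgood function $\rho_0$. It gives the first line of \ref{A3} with $\rho(x)=x+\rho_0(x^2)/x$. The Osgood condition forces $\rho(x_n)\to0$ along some sequence $x_n\downarrow0$, and taking $y-y'=x_n$ shows that $f$ is Lipschitz in $(z,u)$. Hence Theorem \ref{existence} contains \cite[Theorem 3.1]{GS}, without the extra hypothesis $\rho_0(x^2)/x\to0$ made there. In the same way it contains the scalar case of \cite{KP17}, and that of \cite[Theorem 1]{KS} for $p\ge2$ and coefficients with bounded integrals.
\end{enumerate}
\end{rem}

For comparison, the Osgood error in \ref{A4} has to vanish.

\begin{thm}\label{comparison}
Let $(Y,M)$ and $(Y',M')$ be $L^p$-solutions to $(\xi,f)$ and $(\xi',f')$, where $\xi\le\xi'$. Assume that one of the two generators satisfies \ref{A1}, \ref{A3} and the condition (written here for $f$)
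\begin{enumerate}[label={\rm(A\,$\gamma$)}]
\item\label{Ag} $\displaystyle f(s,y,z,u)-f(s,y,z,u')\le\int_{\R_0}(u'-u)\,d\nu$\quad for all $u\le u'$ in $\LL_p$.
\end{enumerate}
Assume also that $f\le f'$ holds $\PP\otimes\lambda$-a.e.\ along the solution belonging to the other generator. Then a.s.\ $Y_t\le Y'_t$ for all $t$.
\end{thm}

\begin{proof}
The two cases are symmetric, so let $f$ be the generator with the stated properties. Put $X=Y-Y'$. Then $dX=-g\,ds+d(M-M')$, and on $\{X_s>0\}$,
\begin{align*}
g_s&\le f(s,Y_s,Z_s,U_s)-f(s,Y'_s,Z'_s,U'_s)\\
&\le\alpha(s)\rho(X_s)+f(s,Y'_s,Z_s,U_s)-f(s,Y'_s,Z'_s,U'_s).
\end{align*}
Proposition \ref{key}(ii) with $e=0$, $\tau=t$ and $\sigma=T$ gives $X_t\le\eta(\delta)$ a.s.\ for every $\delta>0$, and $\eta(\delta)\to0$ as $\delta\downarrow0$.
\end{proof}

For a stopping time $\tau\le T$ and an $\cF_\tau$-measurable $\xi\in L^p$, let $Y^{\tau,\xi}$ denote the solution to $(\xi,f\one_{[0,\tau]})$.

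\begin{thm}\label{converse}
Let $f$ satisfy \ref{A1}--\ref{A4}. Then \ref{Ag} holds if and only if $Y^{\tau,\xi}\le Y^{\tau,\xi'}$ for all stopping times $\tau\le T$ and all $\cF_\tau$-measurable $\xi\le\xi'$ in $L^p$.
\end{thm}

We next show that the hypotheses of Theorem \ref{existence} cannot be relaxed in the natural ways.

\begin{thm}\label{sharp}
Let $p>1$.
\begin{enumerate}[label={\rm(\alph*)}]
\item {\rm(The norm.)} Let $\Gamma$ be a nonempty set of bounded Borel functions $\gamma\ge0$ on $\R_0$, each vanishing near $0$, and let $f(u)=\sup_{\gamma\in\Gamma}\int\gamma|u|\,d\nu\in[0,\infty]$. Then $(\xi,f)$ has an $L^p$-solution for every $\xi\in L^p$ if and only if $f\le C\|\cdot\|$ on $\LL_p$ for some $C$.
\item {\rm(Uniform continuity.)} Let $d=1$ and $f(z)=\sin(z^2)$. There is a $\xi$ with finite moments of all orders for which $(\xi,f)$ has two $L^p$-solutions.
\item {\rm(The Osgood error.)} Let $\nu\ne0$, and let $\rho_1$ be continuous, concave and increasing on $[0,\infty[$, with $\rho_1(0)=0$ and $\int_0^1dx/\rho_1(x)<\infty$. There is a generator $f(u)$ satisfying \ref{A1}--\ref{A3}, and \ref{A4} with $\rho_1$ in place of $\alpha\rho$, for which $(0,f)$ has two $L^p$-solutions.
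\item {\rm(The bound \eqref{K}.)} If $\int_0^T\alpha(s)ds$ is only assumed to have exponential moments of all orders, uniqueness fails in a suitable filtration.
\end{enumerate}
\end{thm}

\begin{rem}
Every $L^a(\nu)$-norm, $1\le a\le\infty$, is of the form in (a). Suppose that $p<2$ and that there are sets $A$ of arbitrarily small positive $\nu$-measure. Since $\|\one_A\|\le\nu(A)^{1/p}$, the generator $f(u)=\|u\|_{L^2(\nu)}$ then has no $L^p$-solution for some $\xi\in L^p$. So Lipschitz continuity in $L^2(\nu)$ is not enough for $p<2$. In particular, the case $1<p<2$ of \cite[Theorem 1]{KS}, as stated in its arXiv version, needs a stronger hypothesis.
\end{rem}

For $p=1$, existence fails already for $f=|z|$, see Hu and Tang \cite{HT}. It is restored by sublinear growth.

\begin{thm}\label{endpoint}
Let $\xi\in L^1$ and let $f$ satisfy \ref{A1}--\ref{A4} with $p=1$, where \eqref{K} holds with $r=2$, $\beta_2$ is bounded, and $\rho$ is bounded near $0$. Assume that for some $\theta\in\,]0,1[$ and $c>0$,
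\begin{equation}\label{sublin}
|f(s,y,z,u)-f(s,y,0,0)|\le c\,(F(s)+|y|+|z|+\|u\|)^\theta .
\end{equation}
Then $(\xi,f)$ has a unique $L^1$-solution. Theorem \ref{comparison} holds for $L^1$-solutions if the generator satisfying \ref{Ag} has these properties.
\end{thm}

\section{Auxiliary Results}\label{sec4}

The norm of $\LL_p$ is the one controlled by the jump term in It\^o's formula for $|x|^p$.

\begin{lemma}\label{young}
Let $J(x)=|1+x|^p-1-px$ and $\cJ(u)=\int_{\R_0}J(u)\,d\nu$. For all measurable $u$ and all $\beta\ge0$,
\[
\|u\|\le C\big(\cJ(u)^{1/2}+\cJ(u)^{1/p}\big),\qquad\beta\|u\|\le\cJ(u)+C(1+\beta^r).
\]
\end{lemma}

\begin{proof}
The function $J$ is positive off $0$, of order $x^2$ at $0$, and of order $|x|^p$ at infinity. Hence $x^2+|x|^p\le CJ(x)$ if $p\ge2$, and $\min(x^2,|x|^p)\le CJ(x)$ if $p<2$. This gives the first inequality, where for $p<2$ we split $u$ at the level $|u|=1$. The second follows by Young's inequality.
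\end{proof}

For $p<2$, the bound on $U$ in the next lemma is \cite[Lemma 2]{KP17}. We include a short proof.

\begin{lemma}\label{mart}
The coefficients of $M\in\cM^p$ satisfy
\[
\Big\|\Big(\int_0^T|Z_s|^2ds\Big)^{1/2}\Big\|_p+\Big\|\Big(\int_0^T\|U_s\|^{r'}ds\Big)^{1/r'}\Big\|_p\le C\|M_T\|_p .
\]
If $X\in\cS^p$ and $\tau\le\sigma$ are stopping times with $\int_\tau^\sigma k\,ds\le\eps\le1$, then
\begin{equation}\label{slice}
\Big\|\int_\tau^\sigma\!\big(k|X|+\beta_1|Z|+\beta_2\|U\|\big)ds\Big\|_p\le C\eps^{1/r}\Big(\big\|\sup_{[\tau,\sigma]}|X|\big\|_p+\|M_\sigma-M_\tau\|_p\Big).
\end{equation}
\end{lemma}

\begin{proof}
The bound on $Z$ is the Burkholder--Davis--Gundy (BDG) inequality.

Let $p\ge2$. By \eqref{jensen}, $\E\int_0^T\|U_s\|_{L^p(\nu)}^pds\le\E[M]_T^{p/2}$. Also by \eqref{jensen}, for every stopping time $\sigma$,
\[
\E\Big[\int_\sigma^T\|U_s\|_{L^2(\nu)}^2ds\,\Big|\,\cF_\sigma\Big]\le\E\big[[M]_T\,\big|\,\cF_\sigma\big].
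\]
The Garsia--Neveu lemma with exponent $p/2$, H\"older's inequality in $s$, and BDG give the claim.

Let $p<2$, $y=M_{s-}$ and $B_s(h)=|y+h|^p-|y|^p-p|y|^{p-1}\sgn(y)h$. The Meyer--It\^o formula and \eqref{jensen} give $\E\int_0^T\!\int B_s(U_s)\,d\nu\,ds\le\E|M_T|^p$. Moreover,
\[
\|U_s\|^p\le C\Big(|y|^p+\int B_s(U_s)\,d\nu\Big).
\]
This is clear for $y=0$, and otherwise it is Lemma \ref{young} for $U_s/y$. It remains to integrate.

Finally, \eqref{slice} follows from H\"older's inequality and the first claim for $\int\one_{]\tau,\sigma]}dM$.
\end{proof}

We come to the central estimate. The use of \eqref{lin} in it goes back to the Brownian theory \cite{Jia,Fan}, and the barrier $b$ plays the role of the stochastic Bihari inequality of \cite{LXF}.

\begin{prop}\label{key}
Let $f$ satisfy \ref{A1} and \ref{A3}. Let $dX=-g\,ds+dM$, where $M\in\cM^1$ has coefficients $(Z,U)$ and $U_s$ lies in the domain of $f$. Let $\tau\le\sigma$ be stopping times, $e\ge0$ a progressively measurable process, and $\delta>0$. Consider the condition that, with $\varsigma=\sgn X_s$ and for some $(y,z,u)$ depending on $(\omega,s)$ in any way,
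\begin{equation}\label{star}
\varsigma g_s\le e_s+\alpha(s)\rho(|X_s|)+f(s,y,z+\varsigma Z_s,u+\varsigma U_s)-f(s,y,z,u).
\end{equation}
\begin{enumerate}[label={\rm(\roman*)}]
\item If \ref{A4} holds, $X\in\cS^p$, and \eqref{star} holds a.e.\ on $\{\tau<s<\sigma,\ |X_s|>\delta\}$, then
\[
\E\big(|X_\tau|-\eta(\delta)\big)_+^p\le C_\delta\,\E\Big[|X_\sigma|^p+\int_\tau^\sigma|X_s|^{p-1}e_s\,ds\Big].
\]
\item If \ref{Ag} holds, $X^+\in\cS^p$, and \eqref{star} holds a.e.\ on $\{\tau<s<\sigma,\ X_s>\delta\}$, then the same is true with $X^+$ in place of $|X|$.
\end{enumerate}
The constants $\eta(\delta)$ and $C_\delta$ depend only on $\delta,p,K,\rho,\varphi$, and $\eta(\delta)\to0$ as $\delta\downarrow0$.
\end{prop}

\begin{proof}
\step1 It\^o's formula for the distance from a moving interval.

The function $G(x)=\int_1^xdy/\rho(y)$ is an increasing $C^1$ bijection from $]0,\infty[$ onto $\R$. Put $\eta(\delta)=G^{-1}(G(\delta)+3K)$, which tends to $0$ with $\delta$, and
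\begin{equation}\label{barrier}
b_t=G^{-1}\Big(G(\delta)+3K-\int_0^t(3\alpha+\beta_1+\beta_2)ds\Big).
\end{equation}
Since $3\alpha+\beta_1+\beta_2\le3k$, we have $\delta\le b\le\eta(\delta)$. Moreover $db=-\mu\,ds$ with $\mu=(3\alpha+\beta_1+\beta_2)\rho(b)$.

Let $\Pi_t$ be the nearest-point projection onto $[-b_t,b_t]$ in case (i), and onto $]-\infty,b_t]$ in case (ii). Put
\[
S_t=\mathrm{id}-\Pi_t,\qquad V_t=|S_t(X_t)|^p,\qquad D_t=|S_t(X_{t-})|,\qquad\varsigma_t=\sgn X_{t-}.
\]
In case (i), $V=(X-b)_+^p+(-X-b)_+^p$. In case (ii) only the first summand is present. The Meyer--It\^o formula for $x_+^p$ gives, with $c_p=p(p-1)/2$,
\[
dV=pD^{p-1}(\mu-\varsigma g)ds+pD^{p-1}\varsigma\,dM+c_p\one_{\{D>0\}}D^{p-2}d[M]^c+B_s(\Delta M_s),
\]
where $B_s(h)=|S_s(X_{s-}+h)|^p-D_s^p-pD_s^{p-1}\varsigma_sh$ is convex and nonnegative.

Let $\Lambda_t=\exp(C_0\int_0^tk\,ds)$, with $C_0$ to be chosen. Take stopping times $\sigma_j\in[\tau,\sigma]$, eventually equal to $\sigma$, such that $\int_\tau^{\sigma_j}|g|ds\le j$ and $\int\one_{]\tau,\sigma_j]}\Lambda D^{p-1}\varsigma\,dM$ is a martingale. By \eqref{jensen},
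\begin{equation}\label{ito}
\E\big[\Lambda_{\sigma_j}V_{\sigma_j}-\Lambda_\tau V_\tau\big]\ge\E\int_\tau^{\sigma_j}\Lambda\,\one_{\{D>0\}}\,Q\,ds,
\end{equation}
where
\[
Q=C_0kD^p+pD^{p-1}(\mu-\varsigma g)+c_pD^{p-2}|Z|^2+\int_{\R_0}B_s(U_s)\,d\nu .
\]
Since $\sup_tV_t$ is integrable, so are the first two terms of $Q$. Hence the last term is finite a.e.\ on $]\tau,\sigma]\cap\{D>0\}$. It now suffices to show that
\begin{equation}\label{Q}
Q\ge-pD^{p-1}e\qquad\text{a.e.\ on }]\tau,\sigma]\cap\{D>0\}.
\end{equation}
Indeed, we can then let $j\to\infty$ in \eqref{ito} and use $1\le\Lambda\le e^{C_0K}$ and $\delta\le b\le\eta(\delta)$.

\step2 Splitting the jump.

Fix $(\omega,s)$ with $D_s>0$ and $X_s=X_{s-}$, and drop $s$ from the notation. Then $|X|=b+D>\delta$. Define functions on $\R_0$ by
\[
H=\varsigma\big(S(X+U)-S(X)\big),\qquad v=\varsigma\big(\Pi(X)-\Pi(X+U)\big).
\]
Then $\varsigma U=H-v$. Since $\Pi(X)$ is the endpoint $\varsigma b$, we have $v\ge0$, and in case (i) also $v\le2b$. From $|S(X+U)|=|D+H|$ we get the identity
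\begin{equation}\label{split}
\int_{\R_0}B(U)\,d\nu=D^p\cJ(H/D)+pD^{p-1}\int_{\R_0}v\,d\nu .
\end{equation}
In particular $H\in\LL_p$, by Lemma \ref{young}.

We pass from $(z,u)$ to $(z+\varsigma Z,u+H)$ by \ref{A3}. We then pass from $u+H$ to $u+H-v$, by \ref{A4} with $a=2b$ in case (i) and by \ref{Ag} in case (ii). As $\rho(2b)\le2\rho(b)$, this gives
\[
f(y,z+\varsigma Z,u+\varsigma U)-f(y,z,u)\le\beta_1\varphi(|Z|)+\beta_2\varphi(\|H\|)+\int v\,d\nu+2\alpha\rho(b).
\]
Since $\ell$ is nonincreasing, $\rho(b+D)\le\rho(b)+\ell(\delta)D$. Since $\delta\le\rho(b)$, \eqref{lin} gives $\varphi(x)\le\rho(b)+L_\delta x$. Therefore \eqref{star} and the definition of $\mu$ imply
\[
\varsigma g-\mu\le e+\alpha\ell(\delta)D+L_\delta\big(\beta_1|Z|+\beta_2\|H\|\big)+\int v\,d\nu .
\]
When we insert this and \eqref{split} into $Q$, the integrals of $v$ cancel. By Young's inequality and Lemma \ref{young},
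\begin{align*}
pL_\delta\beta_1D^{p-1}|Z|&\le c_pD^{p-2}|Z|^2+CL_\delta^2\beta_1^2D^p,\\
pL_\delta\beta_2D^{p-1}\|H\|&\le D^p\cJ(H/D)+CL_\delta^r(1+\beta_2^r)D^p .
\end{align*}
Thus \eqref{Q} holds if $C_0$ is large enough in terms of $p$, $\ell(\delta)$ and $L_\delta$.
\end{proof}

For $\eps\in\,]0,1]$ we call the stopping times $T_i=\inf\{t:\int_0^tk\,ds\ge i\eps\}\wedge T$ the \emph{$\eps$-partition}. By \eqref{K}, $T_i=T$ for $i>K/\eps$. In the following a priori bound, the idea of controlling $\int|g|ds$ by Tanaka's formula is taken from Klimsiak and Rozkosz \cite{KR}.

\begin{prop}\label{apriori}
Let $X\in\cS^p$ and $dX=-g\,ds+dM$ with $M\in\cM^p$. Let $\tau\le T$ be a stopping time and $F\ge0$ a progressively measurable process. Assume that, a.e.\ on $]\tau,T]$,
\[
\sgn(X)g\le\Theta:=F+L\big(k|X|+\beta_1|Z|+\beta_2\|U\|\big).
\]
Then there is a constant $C=C(p,T,K,L)$ such that for all $A\in\cF_\tau$,
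\[
\Big\|\one_A\Big(\sup_{t\ge\tau}|X_t|+\int_\tau^T|g|ds\Big)\Big\|_p\le C\Big\|\one_A\Big(|X_T|+\int_\tau^TF\,ds\Big)\Big\|_p .
\]
\end{prop}

\begin{proof}
We may assume that the right-hand side is finite. Put $\tau_i=\tau\vee T_i$ for the $\eps$-partition. We have $|g|\le2\Theta-\sgn(X)g$. By Tanaka's formula, for all stopping times $\sigma\in[\tau_i,\tau_{i+1}]$,
\begin{equation}\label{tanaka}
\E\Big[\int_\sigma^{\tau_{i+1}}|g|ds\,\Big|\,\cF_\sigma\Big]\le\E\Big[|X_{\tau_{i+1}}|+2\int_{\tau_i}^{\tau_{i+1}}\Theta\,ds\,\Big|\,\cF_\sigma\Big].
\end{equation}
Define the finite numbers $x_i=\|\one_AX_{\tau_{i+1}}\|_p$ and
\[
m_i=\big\|\one_A\sup_{[\tau_i,\tau_{i+1}]}|X|\big\|_p+\|\one_A(M_{\tau_{i+1}}-M_{\tau_i})\|_p ,
\]
and put $g_i=\|\one_A\int_{\tau_i}^{\tau_{i+1}}|g|ds\|_p$. By \eqref{tanaka}, the Garsia--Neveu lemma and \eqref{slice},
\[
g_i\le C\Big(x_i+\Big\|\one_A\int_\tau^TF\,ds\Big\|_p+L\eps^{1/r}m_i\Big).
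\]
As $X_\sigma=\E[X_{\tau_{i+1}}+\int_\sigma^{\tau_{i+1}}g\,ds\,|\,\cF_\sigma]$, Doob's inequality gives $m_i\le C(x_i+g_i)$. For small $\eps$ we obtain
\[
g_i+m_i\le C\Big(x_i+\Big\|\one_A\int_\tau^TF\,ds\Big\|_p\Big).
\]
Since $x_{i-1}\le m_i$, the claim follows by backward induction over at most $K/\eps+1$ intervals.
\end{proof}

\begin{lemma}\label{lipschitz}
Let $\xi\in L^p$, and let $f$ be bounded and satisfy \ref{A1} and
\[
|f(s,y,z,u)-f(s,y',z',u')|\le L\big(|y-y'|+\beta_1(s)|z-z'|+\beta_2(s)\|u-u'\|\big).
\]
Then $(\xi,f)$ has an $L^p$-solution.
\end{lemma}

\begin{proof}
Take the $\eps$-partition and an $\cF_{T_{i+1}}$-measurable $\zeta\in L^p$. Map $(Y,M)\in\cS^p\times\cM^p$ to the process
\[
t\mapsto\E\Big[\zeta+\int_t^T\one_{]T_i,T_{i+1}]}(s)f(s,Y_s,Z_s,U_s)ds\,\Big|\,\cF_t\Big]
\]
and its martingale part. By Doob's inequality and \eqref{slice}, this map has Lipschitz constant at most $CL\eps^{1/r}$, so it is a contraction for small $\eps$. Its fixed point solves the equation on $[T_i,T_{i+1}]$ with terminal value $\zeta$. We solve backwards in $i$ and paste the pieces together.
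\end{proof}

\section{Proofs of Theorems \ref{existence}, \ref{converse}, \ref{sharp} and \ref{endpoint}}\label{sec5}

\subsection{Proof of Theorem \ref{existence}}

\step1 Uniqueness.

By \ref{A3}, the difference $X$ of two solutions satisfies \eqref{star} with $e=0$ wherever $X_s\ne0$. Here $(y,z,u)$ is the value of the solution with the smaller $Y$-component. Proposition \ref{key}(i) gives $|X_t|\le\eta(\delta)$ a.s.\ for all $\delta>0$. So $X=0$, and the martingale parts agree as well.

\step2 Approximation.

We regularize in $(z,u)$ by inf-convolution, as in \cite{LSM}:
\[
h_n(s,y,z,u)=\inf_{z',u'}\Big\{f(s,y,z',u')^{[n]}+L_{1/n}\big(\beta_1(s)|z-z'|+\beta_2(s)\|u-u'\|\big)\Big\}.
\]
The infimum may be taken over a countable dense set, so $h_n$ is progressively measurable. It is bounded by $n$ and Lipschitz in $(z,u)$. By \ref{A3} and \eqref{lin},
\[
f^{[n]}-(\beta_1+\beta_2)/n\le h_n\le f^{[n]}.
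\]
Let $f_n$ be the piecewise linear interpolation of $h_n$ in $y$ with nodes $n^{-1}\mathbb Z$. By Lemma \ref{lipschitz}, $(\xi,f_n)$ has a solution $(Y^n,M^n)$. Put $g^n=f_n(\cdot,Y^n,Z^n,U^n)$ and $\mathcal Y_n=\{\lfloor nY^n\rfloor/n,\lceil nY^n\rceil/n\}$. Then
\begin{equation}\label{sandwich}
\min_{y\in\mathcal Y_n}f(s,y,Z^n,U^n)^{[n]}-\frac{\beta_1+\beta_2}n\le g^n\le\max_{y\in\mathcal Y_n}f(s,y,Z^n,U^n)^{[n]}.
\end{equation}

\step3 Uniform integrability.

Both points of $\mathcal Y_n$ are nonnegative if $Y^n>0$, and nonpositive otherwise. So \eqref{sandwich}, \ref{A2} and \ref{A3} give
\[
\sgn(Y^n)g^n\le\tilde F+L_1\big(k|Y^n|+\beta_1|Z^n|+\beta_2\|U^n\|\big),\qquad\tilde F=F+\alpha+2(\beta_1+\beta_2).
\]
By Proposition \ref{apriori}, $\Xi_n:=\sup_t|Y^n_t|+\int_0^T|g^n|ds$ is bounded in $L^p$.

Let $\tau=\inf\{t:|Y^n_t|+\int_0^t|g^n|ds>j\}$ and $A=\{\tau\le T\}$, so that $\PP(A)\le Cj^{-p}$. The same proposition, applied at $\tau\wedge T$, yields
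\[
\|(\Xi_n-2j)_+\|_p\le C\|\one_A(|\xi|+I_{\tilde F})\|_p .
\]
The right-hand side tends to $0$ as $j\to\infty$, uniformly in $n$. Hence $(\Xi_n^p)_n$ is uniformly integrable, and so is $(|M_T^n|^p)_n$, because $|M^n_T|\le2\Xi_n$.

For a measurable set $A'\subset\Omega\times[0,T]$, H\"older's inequality and Lemma \ref{mart} give
\[
\E\int_0^T\!\one_{A'}\big(\beta_1|Z^n|+\beta_2\|U^n\|\big)ds\le C\Big\|\Big(\int_0^T\!\one_{A'}k\,ds\Big)^{1/2}+\Big(\int_0^T\!\one_{A'}k\,ds\Big)^{1/r}\Big\|_q .
\]
By \eqref{K}, this is bounded and tends to $0$ with $(\PP\otimes\lambda)(A')$. So the processes $\beta_1|Z^n|+\beta_2\|U^n\|$ are uniformly integrable with respect to $\PP\otimes\lambda$.

\step4 Convergence of $Y^n$.

Fix $j$. By \eqref{psi} we can choose $l$ so large that $\vartheta=\inf\{t:\int_0^t\psi_jds\ge l\}\wedge T$ satisfies $\PP(\vartheta<T)\le1/j$. Put
\[
w_n=\psi_j+\beta_1+\beta_2+L_1\big(\beta_1|Z^n|+\beta_2\|U^n\|\big),\qquad e_n=(w_n-n)_++\frac{\beta_1+\beta_2}n .
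\]
By Step 3, $\E\int_0^\vartheta e_nds\to0$. On $\{|Y^n|\le j\}$ we have $|f(s,y,Z^n,U^n)|\le w_n$ for $y\in\mathcal Y_n$, so \eqref{sandwich} gives
\begin{equation}\label{sandwich2}
\min_{y\in\mathcal Y_n}f(s,y,Z^n,U^n)-e_n\le g^n\le\max_{y\in\mathcal Y_n}f(s,y,Z^n,U^n)+e_n .
\end{equation}

Let $\delta>0$, $n,m\ge4/\delta$, $X=Y^n-Y^m$ and $\sigma=\vartheta\wedge\inf\{t:|Y^n_t|\vee|Y^m_t|>j\}$. Then $\PP(\sigma<T)\le1/j+Cj^{-p}$. Since $X_T=0$, Step 3 shows that
\[
\E|X_\sigma|^p\le\E\big[\one_{\{\sigma<T\}}(\Xi_n+\Xi_m)^p\big]\le\kappa_j,
\]
where $\kappa_j\to0$ does not depend on $n,m$.

Let $s<\sigma$ and $|X_s|>\delta$. For all $y_1\in\mathcal Y_n$ and $y_2\in\mathcal Y_m$, the number $y_1-y_2$ has the sign of $X_s$, and its modulus lies in $[|X_s|/2,\,2|X_s|]$. Hence $\rho(|y_1-y_2|)\le\tilde\rho(|X_s|)$, where $\tilde\rho(x)=4\rho(x/2)\ge\rho(x)$ is again an admissible Osgood function. By \eqref{sandwich2} and \ref{A3}, condition \eqref{star} holds with $\tilde\rho$ and $e=e_n+e_m$.

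Let $\eta=\eta(\delta)$ belong to $\tilde\rho$. Proposition \ref{key}(i) with $\tau=\sigma\wedge\inf\{t:|X_t|>2\eta\}$ yields
\[
\PP\Big(\sup_t|X_t|>2\eta\Big)\le\PP(\sigma<T)+\frac{C_\delta}{\eta^p}\Big(\kappa_j+(2j)^{p-1}\,\E\int_0^\vartheta(e_n+e_m)ds\Big).
\]
We let $n,m\to\infty$, then $j\to\infty$, and then $\delta\to0$. This shows $\sup_t|Y^n_t-Y^m_t|\to0$ in probability. By Step 3, $Y^n$ converges in $\cS^p$ to some $Y$.

\step5 Convergence of $M^n$, and passage to the limit.

We argue in the spirit of Barlow and Protter \cite{BP}. With $X=Y^n-Y^m$ and $X_T=0$,
\[
[M^n-M^m]_T\le2\sup_t|X_t|\,(\Xi_n+\Xi_m)-2\int_0^TX_{s-}\,d(M^n-M^m)_s .
\]
On $\{\sup_t|X_t|\le\eps\}$, the stochastic integral equals that of $X_-\one_{\{|X_-|\le\eps\}}$, whose $L^p$-norm is at most $C\eps$. Hence $[M^n-M^m]_T\to0$ in probability. Its square root is bounded in $L^p$, so it tends to $0$ in $L^1$. By BDG, $(M^n_T)$ is a Cauchy sequence in $L^1$, and by Step 3 also in $L^p$. Let $M\in\cM^p$ be the limit and $(Z,U)$ its coefficients.

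By Lemma \ref{mart}, along a subsequence we have $(Z^n,U^n)\to(Z,U)$ a.e., and a.s.
\[
\sup_t|Y^n_t-Y_t|+\int_0^T\big(\beta_1|Z^n-Z|+\beta_2\|U^n-U\|\big)ds\to0 .
\]
By \eqref{sandwich} and \ref{A1}, $g^n\to f(\cdot,Y,Z,U)$ a.e. For fixed $\omega$, choose $j\ge\sup_{n,t}|Y^n_t(\omega)|$. Then $|g^n|\le w_n+\beta_1+\beta_2$, and this majorant converges in $L^1([0,T])$. Hence $\int_0^T|g^n-f(s,Y,Z,U)|ds\to0$ a.s., and $(Y,M)$ solves $(\xi,f)$.\qed

\subsection{Proof of Theorem \ref{converse}}

Sufficiency of \ref{Ag} is Theorem \ref{comparison} for $f\one_{[0,\tau]}$. For necessity we recover $f$ from solutions on short intervals, following the idea of Briand et al.\ \cite{BCHMP}.

\step1 The test data.

Let $\mathcal D$ be the countable set of rational step functions with rational breakpoints and compact support in $\R_0$. It is dense in $\LL_p$, and its nonnegative elements are dense in the positive cone of $\LL_p\cap L^1(\nu)$. By continuity, it suffices to prove the inequality in \ref{Ag} a.e.\ for fixed rational $y,z$ and fixed $u\in\mathcal D$, $u'=u+v$ with $0\le v\in\mathcal D$.

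Fix $j\ge|y|+1$ and put $\kappa=k+\psi_j$ and
\[
o_i(s)=\max_{w\in\{u,u'\}}\ \sup_{|y'-y|\le1/i}|f(s,y',z,w)-f(s,y,z,w)|,\qquad i\ge1.
\]
By Fubini's theorem, almost every $t\in\,]0,T[$ has the following property. Almost surely, $o_i(t)\to0$, and $t$ is a Lebesgue point of $\kappa$, of all $o_i$, of $f(\cdot,y,z,u)$ and of $f(\cdot,y,z,u')$. Fix such a $t$ and $R>0$, and put $A=\{\kappa(t)<R\}\in\cF_t$.

Let $P_s=y$ for $s\le t$, and for $s>t$ let
\[
P_s=y+z\cdot(W_s-W_t)+\int_{]t,s]\times\R_0}u\,d\tilde N .
\]
Define $P'$ likewise with $u'$. For $0<h<\min(T-t,1/R)$ put
\[
\tau=(t+h)\wedge\inf\Big\{s\ge t:\int_t^s\kappa\,d\lambda\ge Rh\ \text{ or }\ |P_s-y|\vee|P'_s-y|>1\Big\}.
\]
Almost surely on $A$, $\tau=t+h$ for all small $h$. Let $\xi=P_\tau$ and $\xi'=P'_\tau+(\tau-t)\int v\,d\nu$. Then $\xi'-\xi=\int_{]t,\tau]\times\R_0}v\,dN\ge0$, so $Y_t^{\tau,\xi}\le Y_t^{\tau,\xi'}$ by assumption.

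\step2 The limit $h\to0$.

Put $Y'=Y^{\tau,\xi'}$ and $X=Y'-P'_{\cdot\wedge\tau}$. Then $dX=-g\,ds+dM$, and with the coefficients $(Z,U)$ of $M$,
\[
g_s=\one_{\{s\le\tau\}}f(s,Y'_s,z+Z_s,u'+U_s)\qquad\text{for }s>t.
\]
Let $t<s<\tau$. If $|X_s|\le1$, then $|f(s,Y'_s,0,0)|\le\psi_j$. If $|X_s|>1$, then $\sgn(X_s)f(s,Y'_s,0,0)\le\psi_j+\ell(1)\alpha|X_s|$ by \ref{A3}. Hence Proposition \ref{apriori} applies at time $t$ with $F=C\kappa\one_{]t,\tau]}$. It gives, with $C$ independent of $h$,
\begin{equation}\label{Oh}
\Big\|\sup_{s\ge t}|X_s|+\int_t^\tau|g|ds\Big\|_p+\|M_T-M_t\|_p\le Ch .
\end{equation}
By \eqref{lin}, \eqref{slice} and \eqref{Oh}, for every $\eps>0$,
\[
\frac1h\Big\|\int_t^\tau\big(\beta_1\varphi(|Z|)+\beta_2\varphi(\|U\|)\big)ds\Big\|_p\le2R\eps+CL_\eps h^{1/r}.
\]
So the left-hand side tends to $0$ with $h$. Also $\sup_{[t,\tau]}|Y'-y|\to0$ in probability. Where this supremum is at most $1/i$, we have on $]t,\tau]$
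\[
|g_s-f(s,y,z,u')|\le o_i(s)+\beta_1\varphi(|Z_s|)+\beta_2\varphi(\|U_s\|).
\]
It follows that $h^{-1}\int_t^\tau g\,ds\to f(t,y,z,u')$ in probability on $A$. By \eqref{Oh}, the convergence also holds in $L^1$ on $A$. Since $Y'_t-y=\E[X_T+\int_t^\tau g\,ds\,|\,\cF_t]$ and $X_T=(\tau-t)\int v\,d\nu$, we obtain the first of the following limits in $L^1$ on $A$:
\[
\frac{Y_t^{\tau,\xi'}-y}h\to f(t,y,z,u')+\int v\,d\nu,\qquad\frac{Y_t^{\tau,\xi}-y}h\to f(t,y,z,u).
\]
The second is proved in the same way. Thus $f(t,y,z,u)\le f(t,y,z,u')+\int v\,d\nu$ a.s.\ on $A$, and we let $R\to\infty$.\qed

\subsection{Proof of Theorem \ref{sharp}}

\noindent(a) If $f\le C\|\cdot\|$, then the seminorm $f$ is Lipschitz, and Theorem \ref{existence} applies by Remark \ref{rem1}.

Otherwise there are $u_n\ge0$ and $\gamma_n\in\Gamma$ with $\|u_n\|\le2^{-n}$ and $\int\gamma_nu_n\,d\nu>n$. By monotone convergence we may take each $u_n$ bounded and vanishing near $0$. Let $M^n_t=\int_{]0,t]\times\R_0}u_n\,d\tilde N$. By \eqref{BJ}, $\xi=\sum_n|M^n_T|$ lies in $L^p$.

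The linear generator $f_n(u)=\int\gamma_nu\,d\nu\le f(u)$ satisfies \ref{A1}, \ref{A3} and \ref{Ag}, and $M^n_t+(T-t)\int\gamma_nu_n\,d\nu$ solves $(M^n_T,f_n)$. By Theorem \ref{comparison}, any $L^p$-solution to $(\xi,f)$ would satisfy $Y_0\ge nT$ for all $n$. This is impossible.

\medskip\noindent(b) For $0<\delta\le1/2$ and $c\ge0$,
\[
f(c+\delta/2)-f(c-\delta/2)=2\cos(c^2+\delta^2/4)\sin(c\delta).
\]
This vanishes at $c=0$. For $c\in[\frac\pi{3\delta},\frac{2\pi}{3\delta}]$, the sine is at least $\sqrt3/2$, while $c^2$ runs through an interval longer than $2\pi$. So there is a smallest $c(\delta)\le\frac{2\pi}{3\delta}$ at which the expression equals $1$. The function $a(\delta)=c(\delta)-\delta/2$ is lower semicontinuous, hence Borel, and
\[
f(a(\delta)+\delta)-f(a(\delta))=1,\qquad|a(\delta)|\le3/\delta .
\]
Put
\[
D_t=\frac T2\exp\Big(-\frac{W_t}{2T}-\frac t{8T^2}\Big),\qquad\delta_t=\frac{D_t}{2T},\qquad\tau=\inf\{t:D_t\ge T-t\}.
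\]
Since $D_T>0$, we have $\tau<T$, and $\delta_t\le1/2$ on $[0,\tau]$. The bounded process $X_t=T-(t\wedge\tau)-D_{t\wedge\tau}$ satisfies
\[
dX=\one_{[0,\tau]}(-dt+\delta_t\,dW),\qquad X_0=T/2,\qquad X_T=0.
\]
Let $Z=a(\delta_\cdot)\one_{[0,\tau]}$, $Y_t=-\int_0^tf(Z_s)ds+\int_0^tZ_sdW_s$ and $\xi=Y_T$. All moments of $\sup_t1/D_t$ are finite, hence so are those of $\sup_t|Y_t|$. Both $Y$ and $Y+X$ solve $(\xi,f)$, the latter with integrand $Z+\delta_\cdot\one_{[0,\tau]}$.

\medskip\noindent(c) Choose $A$ with $0<\nu(A)<\infty$ and put
\[
f(u)=-\int_Au\,d\nu+\rho_1\Big(\Big(\frac1{\nu(A)}\int_Au\,d\nu\Big)^-\Big).
\]
The stated conditions hold because $\rho_1$ is increasing and subadditive. Let $y(t)$ be defined by $\int_0^{y(t)}dx/\rho_1(x)=T-t$, so that $y'=-\rho_1(y)$. Let $\zeta$ be the time of the first atom of $N$ with mark in $A$. Put $Y_t=y(t)\one_{\{t<\zeta\}}$ and $U_t=-y(t)\one_{\{t\le\zeta\}}\one_A$. Then
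\[
dY=-\one_{\{t\le\zeta\}}\big(\rho_1(y)+\nu(A)y\big)dt+\int_{\R_0}U\,d\tilde N=-f(U_t)dt+\int_{\R_0}U\,d\tilde N .
\]
So both $Y$ and $0$ solve $(0,f)$.

\medskip\noindent(d) Let the filtration be generated by $W$, $N$ and $\one_{\{\zeta\le t\}}$, where $\zeta$ is independent of $(W,N)$ and uniform on $[0,T]$. Let $\rho(x)=x\log(e/x)$ on $[0,1]$ and $\rho(x)=1$ for $x>1$. Put
\[
\alpha(s)=\frac{2\cdot\one_{\{s\le\zeta\}}}{T\rho(1-s/T)},\qquad f(s,y)=\alpha(s)\rho(y^+).
\]
Then $\int_0^T\alpha\,ds=2\log(1+\mathcal E)$, where $\mathcal E=-\log(1-\zeta/T)$ is exponentially distributed. So all exponential moments of $\int_0^T\alpha\,ds$ are finite, and $f$ satisfies \ref{A1}--\ref{A4} apart from \eqref{K}. For $Y_t=(1-t/T)\one_{\{t<\zeta\}}$, the process
\[
Y_t+\int_0^tf(s,Y_s)ds=Y_t+\tfrac2T(t\wedge\zeta)
\]
is a bounded martingale. Hence both $Y$ and $0$ solve $(0,f)$.\qed

\subsection{Proof of Theorem \ref{endpoint}}

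In this subsection $\|\cdot\|$ is the norm of $\LL_1$. Fix $p\in\,]1,2[$ with $\theta p<1$. Splitting $w\in L^p(\nu)$ at the level $\|w\|_{L^p(\nu)}$ shows that $\|u\|\le2\|u\|_{\LL_p}$. Hence the continuity estimate in \ref{A3} also holds for the norm of $\LL_p$, with $2\varphi$ in place of $\varphi$. As in \cite{BDHPS}, sublinear growth will allow us to work in $L^p$.

\step1 Let $Y$ be of class (D) and $M\in\cM^1$. We show that
\begin{equation}\label{Theta}
\Theta^{Y,M}:=c\,(F+|Y|+|Z|+\|U\|)^\theta\qquad\text{satisfies}\qquad\int_0^T\Theta^{Y,M}ds\in L^p .
\end{equation}
For $R>0$ let $\tau=\inf\{t:|M_t|>R\}\wedge T$. Let $\phi(y)=y^2$ for $|y|\le2R$ and $\phi(y)=4R|y|-4R^2$ otherwise. For $|y|\le R$ we have $\phi(y+h)-\phi(y)-\phi'(y)h\ge\min(h^2,R|h|)$. So the Meyer--It\^o formula, localization and \eqref{jensen} give
\[
\E\int_0^\tau Q_s\,ds\le\E\phi(M_T)\le4R\,\E|M_T|,\qquad Q:=|Z|^2+\int_{\R_0}\min(U^2,R|U|)\,d\nu .
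\]
Splitting $U$ at the level $R$ shows that $|Z|+\|U\|\le2\sqrt Q+Q/R\le R+2Q/R$. With Doob's maximal inequality we get
\[
\PP\Big(\int_0^T(|Z|+\|U\|)ds>(T+1)R\Big)\le\frac{9\,\E|M_T|}R .
\]
Thus $\int_0^T(F+|Y|+|Z|+\|U\|)ds$ has a finite moment of order $\theta p$, and \eqref{Theta} follows from Jensen's inequality in $s$.

\step2 Let $X$ be of class (D) and $dX=-g\,ds+dM$ with $M\in\cM^1$. Assume that $g\le e+\alpha\rho(X)$ on $\{X>0\}$, where $e\ge0$ and $\int_0^Te\,ds\in L^1$.

Let $b$ be given by \eqref{barrier} and $\Lambda_t=\exp(\ell(\delta)\int_0^t\alpha\,ds)$. On $\{X>b\}$ we have $g-\mu\le e+\alpha\ell(\delta)(X-b)$. By Tanaka's formula, $\Lambda(X-b)_++\int_0^\cdot\Lambda e\,ds$ is a local submartingale, and it is of class (D). Hence
\begin{equation}\label{L1}
X_t^+\le\eta(\delta)+C_\delta\,\E\Big[X_T^++\int_0^Te\,ds\,\Big|\,\cF_t\Big].
\end{equation}

\step3 We solve the equation with generator $f_0(s,y)=f(s,y,0,0)$.

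By Theorem \ref{existence} and Remark \ref{rem1}, there is an $L^2$-solution $(Y^n,M^n)$ for the terminal value $\xi^{[n]}$ and the generator $f_0(s,y)-f_0(s,0)+f_0(s,0)^{[n]}$. Let $g^n$ be this generator evaluated along $Y^n$. By \eqref{L1} for $\pm Y^n$,
\[
|Y^n_t|\le V_t:=C\,\E[1+|\xi|+I_F\,|\,\cF_t].
\]
By \eqref{L1} for $\pm(Y^n-Y^m)$ and Doob's maximal inequality, $Y^n$ converges uniformly in probability. Its limit $\bar Y$ satisfies $|\bar Y|\le V$. By \eqref{psi}, along a subsequence $g^n\to\bar g:=f_0(\cdot,\bar Y)$ in $L^1([0,T])$ a.s.

The argument for \eqref{tanaka}, with $\Theta=F+C\alpha(1+V)$, shows that $\E\int_0^T|g^n|ds$ is bounded. By Fatou's lemma, $\int_0^T|\bar g|ds\in L^1$. So $\bar M=\bar Y-\bar Y_0+\int_0^\cdot\bar g\,ds$ is of class (D).

Let $\vartheta_j$ be the first time at which $V>j$ or $\int_0^\cdot\psi_jds\ge l_j$, capped at $T$, with $l_j$ so large that $\PP(\vartheta_j<T)\to0$. Then $|M^n_{t\wedge\vartheta_j}|\le V_{t\wedge\vartheta_j}+V_0+2l_j$. By dominated convergence, $\bar M_{\cdot\wedge\vartheta_j}$ is a martingale, and hence $\bar M\in\cM^1$. Let $(\bar Z,\bar U)$ be its coefficients.

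\step4 Existence.

For $u\in\LL_p$ put
\[
\tilde f(s,y,z,u)=f(s,\bar Y_s+y,\bar Z_s+z,\bar U_s+u)-f(s,\bar Y_s,0,0).
\]
Conditions \ref{A1}, \ref{A3} and \ref{A4} are invariant under such shifts. By \eqref{sublin}, $|\tilde f(\cdot,0,0,0)|\le\Theta^{\bar Y,\bar M}$. So \eqref{Theta}, \eqref{psi} and Remark \ref{rem1} show that $\tilde f$ satisfies \ref{A2} with exponent $p$. If $(\tilde Y,\tilde M)$ is the $L^p$-solution to $(0,\tilde f)$, then $(\bar Y+\tilde Y,\bar M+\tilde M)$ is an $L^1$-solution to $(\xi,f)$.

\step5 Uniqueness and comparison.

Let $X=Y-Y'$ be the difference of two $L^1$-solutions, either to the same equation or in the situation of Theorem \ref{comparison}. By \eqref{sublin}, Step 2 applies with $e=\Theta^{Y,M}+\Theta^{Y',M'}$. Then \eqref{Theta}, \eqref{L1} and Doob's inequality give $X^+\in\cS^p$. For solutions to the same equation, symmetry gives $X\in\cS^p$.

The proof of Proposition \ref{key} uses the modulus of continuity in $u$ only for the increment $H\in\LL_p$. So that proposition applies to $f$, and we conclude as for $p>1$.\qed

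\appendix
\section{Appendix}

{\bf The Meyer--It\^o formula} \cite[Theorems IV.70 and IV.71]{Protter}. Let $X$ be a semimartingale and $\phi$ a convex function with left derivative $\phi'$. Then
\[
\phi(X_t)=\phi(X_0)+\int_0^t\phi'(X_{s-})dX_s+A_t+\sum_{0<s\le t}\big(\phi(X_s)-\phi(X_{s-})-\phi'(X_{s-})\Delta X_s\big),
\]
where $A$ is continuous and nondecreasing. If $\phi'$ is absolutely continuous, then $A_t=\frac12\int_0^t\phi''(X_{s-})d[X]^c_s$. For $\phi(x)=|x|$ or $x^+$ this is Tanaka's formula.

\medskip\noindent
{\bf The Garsia--Neveu lemma} \cite[Theorem VI.99]{DM}. Let $A$ be continuous, adapted and nondecreasing with $A_0=0$, and let $\zeta\ge0$. If $\E[A_T-A_\sigma\,|\,\cF_\sigma]\le\E[\zeta\,|\,\cF_\sigma]$ for all stopping times $\sigma\le T$, then $\|A_T\|_a\le a\|\zeta\|_a$ for all $a\in[1,\infty[$.

\medskip\noindent
{\bf Moments of Poisson integrals} \cite[Theorem 3.2]{MR}. For $p>1$ and deterministic $u\in\LL_p$,
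\begin{equation}\label{BJ}
\Big\|\int_{]0,T]\times\R_0}u\,d\tilde N\Big\|_p\le C(p,T)\,\|u\|_{\LL_p}.
\end{equation}

\end{document}
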